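\documentclass[aip,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stable traveling fronts with sign-changing damping in a reaction-Cattaneo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite relaxation time $\tau$ of the diffusive flux turns a reaction-diffusion equation into a damped wave equation. For large $\tau$ the damping coefficient $1-\tau f'(u)$ is negative inside a front, and the existing stability proofs no longer apply. We treat this regime for the bistable source $f=u(1-u)(u-a)$. For $0<a\le1/6$ we prove that a smooth invasion front exists precisely when $\tau<4/(1-a)^2$, and that it is unique and nonlinearly stable throughout this range. An open set of finite, localized perturbations of the stable state $u=0$ grows into two such fronts. For every $a<1/2$ we obtain stable fronts just below the same threshold. The proof rests on an explicit weighted energy identity. For the source $-u^3+3u^2-u$, studied earlier by an approximate method, the range of proved nonlinear stability grows from $\tau\lesssim0.171$ to the whole range of existence, $\tau<4/5$. The wave speed of this model rises with $\tau$ at first and falls near the threshold.
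\end{abstract}
\maketitle

\section{Introduction}

Invading populations, flames and autocatalytic reactions often spread as fronts between two uniform states. For a bistable source and Fickian dispersal these fronts are well understood. The front is unique and stable, and a wide enough perturbation of the receding state develops into two fronts that move apart~\cite{Fife}. Organisms, however, travel at a finite speed and keep their direction for some time. Cattaneo's law~\cite{Cattaneo} accounts for this by giving the flux a relaxation time $\tau$. The density then obeys
\begin{equation}\label{one}
\tau u_{tt}+[1-\tau f'(u)]u_t=Du_{xx}+f(u).
\end{equation}
The coefficient of $u_t$ acts as a friction. Once $\tau\max f'>1$ it is negative in the middle of a front, so that small oscillations are amplified there. It is then no longer clear that a front can persist.

Ghosh and Ray~\cite{GR} examined Eq.~(\ref{one}) with $f=-u^3+3u^2-u$. Using a trial trajectory, and neglecting one term of the damping, they concluded that a finite perturbation of a stable state grows as a traveling wave whose speed decays with $\tau$. Their solution fails for $0.226<\tau<0.502$, and their results concern $\tau>0.502$. In this model the damping changes sign as soon as $\tau>1/2$.

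Rigorous work on bistable fronts has assumed positive damping. Existence theory goes back to Hadeler~\cite{Hadeler} and, in the bistable case, to Gilding and Kersner~\cite{GK}. Lattanzio, Mascia, Plaza and Simeoni proved nonlinear stability for $\tau\max|f'|<1$, the maximum being taken between the stable states~\cite{LMPS1}. For the above model this means $\tau\lesssim0.171$. They later proved spectral stability whenever the damping is positive~\cite{LMPS2}, and reported numerical evidence of stability beyond their hypotheses~\cite{LMPS3}. Rottmann-Matthes showed that spectral stability implies nonlinear stability for a class of hyperbolic systems~\cite{RM}, and Gallay and Joly obtained global stability for constant damping~\cite{GJ}. For a logistic source, smooth minimal fronts are known to give way to discontinuous ones at a critical relaxation time~\cite{BCN}. We know of no published stability proof for a smooth bistable front with negative damping.

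We consider $f=u(1-u)(u-a)$ and put $\tau_*=4/(1-a)^2$. The model of Ref.~\onlinecite{GR} corresponds to $a\approx0.146$. The paper has three aims:

(\emph{i}) to prove that for $a\le1/6$ every smooth invasion front is nonlinearly stable, that for all $a<1/2$ there are stable fronts when $\tau$ is just below $\tau_*$, and that finite perturbations of $u=0$ can grow into a pair of these fronts;

(\emph{ii}) to show that for $a\le1/6$ the front exists, and is unique, exactly when $\tau<\tau_*$;

(\emph{iii}) to derive an exact formula for the change of the speed with $\tau$, and to fix its sign at both ends of this range.

In Sec.~II we arrange all fronts on one curve and estimate their profiles and speeds. Section~III contains the stability analysis and ends with the precise statement of the results. Conclusions are drawn in Sec.~IV.

\section{The traveling front and its speed}

After scaling $u$, $x$ and $t$, Eq.~(\ref{one}) is the one-field form of
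\begin{equation}\label{sys}
u_t+J_x=f(u),\qquad \tau J_t+J=-u_x,
\end{equation}
where $J$ is the flux and $f=u(1-u)(u-a)$. We take $0<a<1/2$ and write $g=1-\tau f'(u)$. The function $f'$ is largest at $u_i=(1+a)/3$, and $f/u$ is largest at $u_m=(1+a)/2$. The reciprocals of these maxima are
\[
\tau_0=\frac{3}{1-a+a^2},\qquad \tau_*=\frac{4}{(1-a)^2}.
\]
With $K=\tau/\tau_0$ we have $\min g=1-K$, so the damping changes sign when $K>1$. The model of Ref.~\onlinecite{GR} has $a=(7-3\sqrt5)/2$. Times are multiplied by $a$ on returning to its units, in which $\tau_0=1/2$ and $\tau_*=4/5$.

By a \emph{front} we mean a $C^1$ solution $(u,J)=\mathbf W(\xi)$, $\xi=x-ct$, with $c>0$, which runs from $(1,0)$ at $-\infty$ to $(0,0)$ at $+\infty$ and whose density $U$ has $U_\xi<0$. It satisfies
\[
(1-\tau c^2)U_{\xi\xi}+cgU_\xi+f(U)=0 .
\]
Necessarily $\tau c^2<1$. Indeed, for $\tau c^2>1$ the state $U=0$ is a repeller of this equation, and for $\tau c^2=1$ the equation gives $U_\xi>0$ at small $U>0$. We put
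\[
\gamma=\frac{c}{\sqrt{1-\tau c^2}},\quad \beta=\tau\gamma,\quad P=-\sqrt{1-\tau c^2}\,U_\xi
\]
and regard $P>0$ as a function of $u$. Then
\begin{equation}\label{P}
P_u+\frac fP=\gamma-\beta f',\qquad P(0)=P(1)=0 .
\end{equation}
Conversely, a solution with $\beta,\gamma>0$ gives a front with
\begin{equation}\label{tc}
\tau=\beta/\gamma,\qquad c^{-2}=\tau+\gamma^{-2}.
\end{equation}

\emph{The curve of fronts.} It is convenient to prescribe $\beta\ge0$ instead of $\tau$. The separatrices of the saddles $u=0$ and $u=1$ are graphs $P_-$ over $(0,a)$ and $P_+$ over $(a,1)$. As in the usual shooting argument, $P_-(a)$ and $P_+(a)$ depend continuously on $\gamma$. The first increases and the second decreases, strictly while positive. Integration of Eq.~(\ref{P}) gives
\[
P_-(a)>\gamma a,\qquad P_+(a)>-\gamma(1-a).
\]
They therefore never vanish together, and they agree for exactly one value $\gamma=\Gamma(\beta)$. We define
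\[
\Phi=\exp\Big(-\int_a^u\frac f{P^2}\,du\Big),\qquad
\av{A}=\frac{\int_0^1A\Phi\,du}{\int_0^1\Phi\,du}.
\]
The weight $\Phi\le1$ vanishes at both ends. Variations of Eq.~(\ref{P}) obey $(\Phi\,\delta P)_u=\Phi(\delta\gamma-f'\delta\beta)$. Hence $P_-(a)-P_+(a)$ has the positive $\gamma$-derivative $\int_0^1\Phi\,du$, the function $\Gamma$ is smooth, and
\begin{equation}\label{Gp}
\Gamma'=\av{f'}=\av{f^2/P^2}>0 ,
\end{equation}
where we have integrated by parts. At $\beta=0$ the solution is $P=u(1-u)/\sqrt2$, with $\Gamma(0)=(1-2a)/\sqrt2>0$. Thus the fronts for all values of $\tau$ form a single curve, parametrized by $\beta>0$.

The basic quantities of our analysis are
\[
h=\frac{f}{\gamma P},\qquad \varepsilon=\frac1{\beta\gamma}=\frac1{\tau c^2}-1 .
\]
By Eq.~(\ref{Gp}), $\varepsilon$ decreases from $\infty$ to $0$ along the curve. Since $(\Phi P)_u=\gamma\Phi(g-2h)$, we have $\av g=2\av h$. Differentiating Eq.~(\ref{tc}) then gives the exact relations
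\begin{equation}\label{speed}
\frac{d\tau}{d\beta}=\frac{\av g}{\gamma},\qquad
\frac{d(c^{-2})}{d\beta}=\frac2\gamma\av{h(1-h)} .
\end{equation}

\emph{Shape of the profile.} A dot will denote differentiation with respect to $s=c\xi/(1-\tau c^2)$. Then $\dot U=-P/\gamma$ and $\ddot U=(h-g)\dot U$. With $w=\Phi P/\gamma$ we have $w\,ds=\Phi\,|du|$ and
\begin{gather}
\dot w=(2h-g)w,\qquad h\dot g=\varepsilon\tau^2ff'',\label{wg}\\
\dot h=g(h+\varepsilon)-h^2-\varepsilon .\label{ric}
\end{gather}
At the ends of the front $h$ tends to a root of $h(h-g)=\varepsilon(g-1)$. This root lies in $(g,g+\varepsilon)$ at $u=1$ and in $(-\varepsilon,0)$ at $u=0$. In particular $w$ decays exponentially at both ends.

The function $P+\beta f=P(1+h/\varepsilon)$ has $u$-derivative $\gamma(1-h)$, which is positive on $(0,a)$. Hence $h>-\varepsilon$ there, while $h\ge0$ elsewhere. Equations~(\ref{wg}) and (\ref{ric}) give
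\[
\frac{d}{ds}(w\dot h)=w\dot g(h+\varepsilon).
\]
The right side is first negative and then positive, and $w\dot h$ vanishes at both ends. Therefore $\dot h<0$, that is, $h$ increases with $u$ and
\begin{equation}\label{mono}
g<\frac{h^2+\varepsilon}{h+\varepsilon}.
\end{equation}

Next we show that
\begin{equation}\label{lim}
\tau\to\tau_*\quad\text{as}\quad\beta\to\infty .
\end{equation}
Integration of Eq.~(\ref{P}) gives
\begin{equation}\label{X}
P/\gamma=u-\tau f-X,\qquad X=\int_0^uh\,du ,
\end{equation}
so that $X(1)=1$. Since $X>-\varepsilon a$, the choice $u=u_m$ yields $u_m(1-\tau/\tau_*)>-\varepsilon a$. Thus $\limsup\tau\le\tau_*$ and $\gamma\to\infty$. Suppose that $\tau\le(1-\eta)\tau_*$ along a sequence, with $\eta>0$. Then $u-\tau f\ge\eta a$ on $[a,1]$. Starting from $X(a)<0$, we have $X_u\le2\max f/(\gamma^2\eta a)$ as long as $X\le\eta a/2$. For large $\gamma$ this contradicts $X(1)=1$, and Eq.~(\ref{lim}) follows.

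\emph{Two bounds for $a\le1/6$.} In the variable $y=\sqrt{\tau_0}(u-u_i)$ we have $f=\tau_0^{-3/2}(b+y-y^3)$, where $b>0$ and
\[
b^2=\frac4{27}-\frac{a^2(1-a)^2}{(1-a+a^2)^3}.
\]
The first bound is
\begin{equation}\label{b1}
\tau_0\gamma^2>2,\quad\text{i.e.,}\quad\varepsilon<\frac1{2K},\qquad\text{if }K\ge1 .
\end{equation}
Both $K$ and $\tau_0\gamma^2$ are unchanged by affine changes of $u$ and by rescaling time. Since $b$ decreases with $a$, we may therefore use a variable $z$ in which $f$ equals $z(z-1)(6-z)$ plus a nonnegative constant. The constant vanishes for $a=1/6$. In these units $\tau_0=3/31$, and the zeros of $f$ satisfy $0\le z_-<z_0\le1$ and $z_+\ge6$.

We take $\beta_1=4/9$ and $\gamma_1=\beta_1/\tau_0$, so that $\gamma_1-\beta_1f'=\frac43(z-\frac73)^2$. For the comparison function $L=z(6-z)(11-2z)/8$, direct expansion gives
\begin{multline*}
108(11-2z)\Big[L_z+\frac fL-\frac43\Big(z-\frac73\Big)^2\Big]\\
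\ge14z(3z-10)^2+45z^2-189z+313>0
\end{multline*}
on $(0,11/2)$. If $\Gamma(\beta_1)\le\gamma_1$, it follows that
\[
(L-P)_z>f\,\frac{L-P}{LP}\quad\text{on }(z_-,11/2).
\]
The difference $L-P$ is nonnegative at $z_-$. On $(z_-,z_0]$ it increases wherever it is nonpositive, and beyond $z_0$ it increases wherever it is positive. So $L>P$ at $z=11/2$, which is absurd because $L$ vanishes there. Hence $\Gamma(\beta_1)>\gamma_1$. By Eq.~(\ref{Gp}), $\Gamma(\beta)-\beta/\tau_0$ is decreasing. Thus $K\ge1$ forces $\beta>\beta_1$, and $\tau_0\gamma^2>\beta_1\gamma_1=496/243>2$.

The second bound is
\begin{equation}\label{b2}
h-g<\delta=\frac{16}{15}\qquad\text{if }1\le K\le\frac53 .
\end{equation}
At $s=-\infty$ we have $h-g<\varepsilon<\delta$. Where $u\le u_i$ the function $h-g$ decreases with $s$. It remains to exclude a first point with $h-g=\delta$ and $y>0$. Put $Y=3Ky^2$ and $\zeta=\delta+1-K\ge2/5$. At such a point $g=1-K+Y$ and $h=Y+\zeta$, and Eqs.~(\ref{wg}) and (\ref{ric}) give
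\begin{equation}\label{bar}
h(\dot h-\dot g)=-\delta h^2+\varepsilon\big[h(g-1)-\tau^2ff''\big].
\end{equation}
Since $6by\le4y/\sqrt3\le4y^2+1/3$, we have
\[
-\tau^2ff''=6K^2y(b+y-y^3)\le\frac{K^2}3+\frac{10}3KY-\frac23Y^2 .
\]
The bracket in Eq.~(\ref{bar}) is therefore at most
\begin{multline*}
\tfrac13Y^2+(\tfrac73K+\zeta)Y+K(\tfrac13K-\zeta)\\
\le K\big[\tfrac13Y^2+(\tfrac73+\zeta)Y+\tfrac7{45}\big].
\end{multline*}
Using $\varepsilon K<1/2$ and $\zeta\ge2/5$, we obtain
\[
-h(\dot h-\dot g)\ge\frac9{10}Y^2-\frac{77}{150}Y+\frac{209}{2250}>0,
\]
the discriminant being negative. Thus $h-g$ cannot rise to $\delta$.

\emph{The profile near the threshold.} Now let $a<1/2$ be arbitrary and let $\beta\to\infty$. Then $\varepsilon\to0$, the functions $g$ and $h$ stay bounded, and $K\to\tau_*/\tau_0>4/3$. Fix $\eta\in(0,1/3)$; the error terms below may depend on it. Let $u_1<u_2<u_3$ be the points of $(u_i,1)$ at which $g=-\eta$, $-\eta/2$ and $\eta$.

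For $u\ge u_2$, a first point with $h-g=\eta$ would have $h\ge\eta/2$. For small $\varepsilon$ this is excluded by Eq.~(\ref{bar}) with $\eta$ in place of $\delta$. Hence $h-g<\eta$ for $u\ge u_2$, and by monotonicity $h<\eta/2$ for $u\le u_2$. On $[u_1,u_2]$ we have $P_u/\gamma=g-h\le-\eta/2$. So $P(u_1)/\gamma$ is bounded below, and $h=\varepsilon\tau f\gamma/P$ is $O(\varepsilon)$ at $u_1$. We conclude that
\begin{equation}\label{near}
\begin{aligned}
&h=O(\varepsilon)&&\text{for }u\le u_1,\\
&-\varepsilon/h<h-g<2\eta&&\text{for }u\ge u_1,
\end{aligned}
\end{equation}
where the lower bound comes from Eq.~(\ref{mono}).

\emph{The speed at the two ends of the curve.} At $\beta=0$ the weight is $\Phi\propto u^{2a}(1-u)^{2-2a}$, and Eq.~(\ref{Gp}) gives $\Gamma'(0)=(1-2a+2a^2)/5$. By Eq.~(\ref{tc}),
\begin{equation}\label{slope}
c=\frac{1-2a}{\sqrt2}\Big[1+\frac{2-3(1-2a)^2}{20}\,\tau+O(\tau^2)\Big].
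\end{equation}
This agrees to first order with the variational estimate of M\'endez, Fort and Farjas~\cite{MFF}. That relaxation can accelerate a front was also seen numerically in Ref.~\onlinecite{LMPS1}.

For large $\beta$, on the other hand, we claim that
\begin{equation}\label{fall}
\av{h(1-h)}>0 .
\end{equation}
The interval $(0,a)$ contributes at least $-\varepsilon(1+\varepsilon)$ to $\int\Phi h(1-h)\,du$. For $u>a$ we have $\Phi_u=-\Phi h^2/(\varepsilon\tau f)$, so the integrand equals
\[
\varepsilon\tau f\,(1/h-1)(-\Phi_u).
\]
The region $h>1$ thus contributes at least $-\varepsilon\tau\max f$. On $[u_1,u_3]$ we have $h<2\eta$ and $f\ge f(u_i)$. This interval contributes at least
\[
\varepsilon\tau f(u_i)\Big(\frac1{2\eta}-1\Big)[\Phi(u_1)-\Phi(u_3)],
\]
and the remaining contributions are nonnegative.

On $[a,u_1]$, Eqs.~(\ref{X}) and (\ref{near}) show that $P/\gamma$ tends to $\tau_*u(u-u_m)^2$, which stays away from zero there. So $f/P^2=\gamma h/P=O(\varepsilon)$ and $\Phi(u_1)\to1$. Where $u>u_i$ and $g\ge\eta/2$, Eq.~(\ref{near}) excludes the value $h=\eta/4$. Since $h>1$ near $u=1$, we have $h>\eta/4$ on this whole interval, and $\Phi(u_3)\to0$. Choosing first $\eta$ and then $\varepsilon$ small proves Eq.~(\ref{fall}).

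\section{Stability of the front and the growth of a finite perturbation}

We call a front \emph{stable} if there are $E_0,C,\omega>0$ with the following property. If $\mathbf u=(u,J)$ starts at an $H^1$ distance $E\le E_0$ from $\mathbf W$, then it exists for all $t>0$ and
\begin{equation}\label{stab}
\|\mathbf u(\cdot,t)-\mathbf W(\cdot-ct-x_0)\|_{H^1}\le CEe^{-\omega t}
\end{equation}
for some $|x_0|\le CE$.

\emph{The eigenvalue problem.} Let $\mathcal L$ be the linearization of Eq.~(\ref{sys}) about the front in the frame $\xi$, acting in $L^2$ with domain $H^1$. At the two uniform states, modes $e^{\lambda t+i\kappa\xi}$ with real $\kappa$ satisfy
\[
(\tau\Lambda+1)(\Lambda-f')+\kappa^2=0,\qquad\Lambda=\lambda-ic\kappa ,
\]
whence $\re\lambda\le-\min(1/\tau,a)$. For $\re\lambda\ge0$ each asymptotic system therefore has one growing and one decaying spatial exponent, as it has for $\lambda=0$. By the standard theory~\cite{KP}, $\mathcal L-\lambda$ is then Fredholm of index zero, and the spectrum in this half plane consists of isolated eigenvalues.

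Eliminating the flux, we find that the density component $v$ of an eigenfunction obeys
\[
\ddot v+2\tau\lambda\dot v+\frac{d(gv)}{ds}+\varepsilon\tau f'v=\varepsilon\tau\lambda(\tau\lambda+g)v .
\]
We factor out the translation mode, as is done for positive damping in Ref.~\onlinecite{LMPS2}. With
\[
v=\dot Ue^{-\tau\lambda s}\phi,\quad r=\sqrt{1+\varepsilon}=1+2d,\quad\mu=\tau r\lambda ,
\]
the equation becomes
\begin{equation}\label{phi}
\frac1w\frac{d}{ds}(w\dot\phi)=\mu(\mu+rg)\phi .
\end{equation}
The function $\sqrt w\,\phi$ solves an equation of Schr\"odinger form, so its two exponents at either end are opposite. They differ from the exponents of $v$ by a common shift. Decay of $v$ thus selects the decaying exponent of $\sqrt w\,\phi$. Hence $\sqrt w\,\phi$ and $\sqrt w\,\dot\phi$ decay exponentially, and
\begin{equation}\label{T}
T_\mu[\phi]\equiv I_1+r\mu I_g+\mu^2I_0=0,
\end{equation}
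where $I_0$, $I_g$ and $I_1$ are the integrals over $s$ of $w|\phi|^2$, $gw|\phi|^2$ and $w|\dot\phi|^2$.

For $\mu=0$ this makes $\phi$ constant. A generalized eigenvector would have a density $v_1=\dot U(\phi_1-\tau s)$ with $d(w\dot\phi_1)/ds=\tau r^2gw$. Here $w\dot\phi_1=\tau w+O(\Phi)$ vanishes at both ends, since $v_1$ and $\dot v_1$ are bounded. So zero is a simple eigenvalue if $\av g\ne0$. Our task is to establish the property
\begin{equation}\label{S}
\begin{gathered}
\av g>0,\ \text{and $\mathcal L$ has no eigenvalue}\\
\lambda\ne0\text{ with }\re\lambda\ge0 .
\end{gathered}
\end{equation}
For $K\le1$ it follows from Eq.~(\ref{T}), because $I_g>0$. For $K>1$ the sign of $I_g$ is unknown and a different identity is needed.

\emph{A sufficient condition.} We introduce
\[
p=\sqrt w(\mu\phi+\dot\phi),\qquad q=\sqrt w(\mu\phi-\dot\phi),
\]
and $k=h-(1+d)g$. Equation~(\ref{phi}) turns into
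\begin{equation}\label{pq}
\begin{aligned}
\dot p&=(\mu+\tfrac12rg)p+(h+dg)q,\\
\dot q&=-(\mu+\tfrac12rg)q+kp .
\end{aligned}
\end{equation}
For a Zakharov-Shabat system, Klaus and Shaw~\cite{KS} excluded complex eigenvalues by dividing the energy balance of each component by the coupling coefficient, and comparing the result with an orthogonality relation. We borrow this idea. Our couplings can change sign, however, so we weight the two components by $h+\nu$ and its reciprocal instead.

Let $\nu$ and $\sigma>0$ be constants such that $N=h+\nu$ has a positive infimum, and put $\Delta=rgN-\dot h$. For
\[
F=|p|^2/N-\sigma^2N|q|^2,
\]
Eq.~(\ref{pq}) gives
\begin{multline*}
\dot F-2\re(p\bar q)=2\re\mu\,\Big(\frac{|p|^2}N+\sigma^2N|q|^2\Big)\\
+\frac{\Delta}{N^2}|p|^2+\sigma^2\Delta|q|^2-\frac{2M}{N}\re(p\bar q),
\end{multline*}
where $M=\nu-dg+\sigma^2kN^2$. The form in the second line is positive definite if
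\begin{equation}\label{crit}
\sigma\Delta>|\nu-dg+\sigma^2kN^2|\quad\text{for all }s .
\end{equation}
Assume this. Every nonzero decaying solution of Eq.~(\ref{pq}) with $\re\mu\ge0$ then satisfies
\begin{equation}\label{key}
\int\re(p\bar q)\,ds<0 .
\end{equation}
For a solution coming from Eq.~(\ref{phi}) this says $|\mu|^2I_0<I_1$. We deduce property~(\ref{S}) in three steps.

First, a nonreal $\mu$ and its conjugate are the two roots of the real quadratic~(\ref{T}). Hence $|\mu|^2I_0=I_1$, which contradicts Eq.~(\ref{key}).

Second, for real $\mu>0$ let $m(\mu)$ be the infimum of $T_\mu[\phi]$ subject to $I_0=1$. It is continuous, and it is positive for large $\mu$. Suppose that it is not always positive, and let $\mu_1$ be its largest zero. The corresponding Schr\"odinger potential has the positive limits $\mu_1(\mu_1+rg)+(h-g/2)^2$. So the infimum is attained at a decaying solution $\phi$ of Eq.~(\ref{phi}). Since $T_\mu[\phi]>0$ for $\mu>\mu_1$, we have $rI_g+2\mu_1I_0\ge0$. Together with Eq.~(\ref{T}) this gives $I_1\le\mu_1^2I_0$, again a contradiction. Thus $m(\mu)>0$ for all $\mu>0$, and there is no positive eigenvalue.

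Third, $T_\mu[1]>0$ for small $\mu>0$ gives $\av g\ge0$. If $\av g=0$, the function $Z=rw^{-1}\int_{-\infty}^sgw\,ds$ is bounded, and $p=\sqrt w(1+Z)$, $q=\sqrt w(1-Z)$ solve Eq.~(\ref{pq}) with $\mu=0$. Equation~(\ref{key}) gives $\int w(1-Z^2)\,ds<0$. But an integration by parts shows that
\[
T_\mu\Big[1+\mu\int_0^sZ\,ds\Big]=\mu^2\int w(1-Z^2)\,ds+O(\mu^3),
\]
which contradicts $m(\mu)>0$. Condition~(\ref{crit}) therefore implies property~(\ref{S}).

\emph{Verification for $a\le1/6$ and $1\le K\le5/3$.} We choose $\nu=2d$ and $\sigma=2/3$, and write $B=2-g$. Since $\varepsilon=4d(1+d)$, Eq.~(\ref{b1}) gives $d\le1/(8K)$. We also have
\[
g(0)=1+\tau a\le1+\frac{30}{31}<2 .
\]
At $u=0$ the quadratic $h(h-g)-\varepsilon(g-1)$ takes the positive value $2dr[2-g(0)]$ at $h=-2d$. Its negative root, which is the infimum of $h$, thus exceeds $-2d$, as required. By Eq.~(\ref{ric}),
\[
\Delta=N^2+2dB(1-h),
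\]
and condition~(\ref{crit}) amounts to the two inequalities
\begin{align}
(3-2k)N^2+\tfrac32dB(1-4h)&>0,\label{up}\\
(3+2k)N^2+\tfrac32dB(7-4h)&>0.\label{lo}
\end{align}
If $B\le0$, then $u>u_i$ and $h>0$, and Eq.~(\ref{mono}) forces $h>2$. In that case the second terms in both inequalities are nonnegative. If $B>0$, then $B\le1+K$, so that
\[
dB\le\frac14,\qquad\frac{dB}{1+8d}\le\frac18 .
\]

Consider Eq.~(\ref{up}). By Eq.~(\ref{b2}),
\[
k<\frac{16}{15}+d(K-1)\le\frac{67}{60},
\]
so $3-2k>3/4$. Only the case $B>0$, $h>1/4$ needs attention. There $N=(h-\frac14)+(\frac14+2d)$ gives
\[
\tfrac34N^2\ge\tfrac34(1+8d)(h-\tfrac14)\ge6dB(h-\tfrac14),
\]
which proves Eq.~(\ref{up}).

For Eq.~(\ref{lo}) we distinguish three cases.

(a) If $h\ge1$, Eq.~(\ref{mono}) gives $g<h$. Since $g\le g(1)\le1+3K$, we get $k>-dg\ge-1/2$. The first term exceeds $2h^2$, and the second is at least $-3h/2$.

(b) If $h<1$ and $g\le1$, then $B>0$ and $k>-1-3d\ge-11/8$. Both terms are positive.

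(c) If $h<1$ and $g>1$, then $B>0$, and Eq.~(\ref{mono}) gives $h<0$. Hence $N<2d\le1/4$ and $k>-2-4d\ge-5/2$, so the first term exceeds $-2N^2$. From $\dot h<0$ we have $\Delta>rN$, whence
\[
2dB(1-h)>N(r-N)>N .
\]
As $1-h<5/4$, this gives $dB>2N/5$. The second term thus exceeds $4N$, and the sum is positive.

\emph{Verification for any $a<1/2$ and large $\beta$.} Here we choose $\nu=\varepsilon$. Then, uniformly in $s$,
\[
\Delta=\varepsilon+h^2+2dg(h+\varepsilon)=[1+o(1)](\varepsilon+h^2).
\]
Where $|h|\le\varepsilon^{2/3}$ we have $kN^2=O(\varepsilon^{4/3})$. Elsewhere Eq.~(\ref{near}) gives $|k|\le2\eta+o(1)$ and $N^2\le2h^2$. Since $\eta$ is arbitrary, $kN^2=o(\varepsilon+h^2)$ uniformly. Finally, $|\varepsilon-dg|\le C_1\varepsilon$ with $C_1$ independent of $\beta$. Condition~(\ref{crit}) therefore holds with $\sigma=2C_1$ for all large $\beta$.

\emph{Nonlinear stability.} The passage from property~(\ref{S}) to Eq.~(\ref{stab}) follows the pattern of Refs.~\onlinecite{LMPS1,RM}. We give the argument because it must allow for $g<0$. Let $\rho=\tau^{-1/2}$, $c_\pm=\rho\mp c>0$, $A=g/(2\tau)$ and $G=1/\tau-A$. In terms of the Riemann invariants $v^\pm$, the operator $\lambda-\mathcal L$ has the components
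\[
(\lambda+A\pm c_\pm\partial_\xi)v^\pm-Gv^\mp .
\]
Outside a bounded interval $A$ exceeds a positive constant. Integration along characteristics therefore shows that the inverses $R_\pm=(\lambda+A\pm c_\pm\partial_\xi)^{-1}$ are uniformly bounded in $L^2$ for $\re\lambda\ge0$. The identity
\[
c_-GR_-+c_+R_+G=R_+\big[2\rho(\lambda+A)G+c_+c_-G_\xi\big]R_-
\]
and its mirror image give $\|R_\pm GR_\mp\|=O(1/|\lambda|)$. A Neumann series now bounds $(\lambda-\mathcal L)^{-1}$ uniformly for large $|\lambda|$ with $\re\lambda\ge0$.

By the Gearhart-Pr\"uss theorem~\cite{Pruss}, a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded for $\re\lambda\ge0$. We apply it on the spectral complement of the simple eigenvalue zero. The estimate carries over to the domain $H^1$, whose norm is used from now on. For $\|\mathbf v\|=E$ we obtain
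\[
\|e^{t\mathcal L}\mathbf v-x_1\mathbf W_\xi\|\le CEe^{-\omega t},\qquad|x_1|\le CE .
\]
Fix $T$ with $Ce^{-\omega T}\le1/4$. Since $H^1$ is an algebra, for small $E$ the solution starting from $\mathbf W+\mathbf v$ exists on $[0,T]$. In the moving frame it equals $\mathbf W+e^{t\mathcal L}\mathbf v+O(E^2)$. At time $T$ it is thus within $E/2$ of $\mathbf W(\cdot+x_1)$. Repeating this step produces geometrically decreasing errors and summable shifts. This proves Eq.~(\ref{stab}), with a smaller $\omega$.

\emph{Growth of a finite perturbation.} Let $\mathbf W$ be a stable front. Write $\mathbf W^+_\ell=\mathbf W(x-\ell)$, and let $\mathbf W^-_\ell$ be its mirror image under $x\to-x$, $J\to-J$. For $\mathbf u\in H^1$ we define
\begin{multline*}
\mathcal E(\mathbf u;\ell_+,\ell_-)=\|\mathbf u-\mathbf W^+_{\ell_+}\|_{H^1(0,\infty)}\\
+\|\mathbf u-\mathbf W^-_{\ell_-}\|_{H^1(-\infty,0)} .
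\end{multline*}
We claim that if $\mathcal E$ is small and $\ell=\min\ell_\pm$ is large at $t=0$, then the solution is global and
\begin{equation}\label{two}
\mathcal E\big(\mathbf u(t);ct+x_+,ct+x_-\big)\le Ce^{-\omega't}
\end{equation}
for some $x_\pm$ and some $\omega'>0$. These initial data form an open set. It contains compactly supported perturbations of $u=0$, obtained by joining the two profiles and cutting off their tails.

To prove the claim, fix $T$. Take a cutoff $\chi$ equal to one for $x\ge-\rho T$ and to zero for $x\le-\rho T-1$. Signals travel at speed $\rho$. Hence, for $x\ge0$ and $t\le T$, the solution coincides with the one starting from
\[
\mathbf W^+_{\ell_+}+\chi\,(\mathbf u-\mathbf W^+_{\ell_+}).
\]
On $[-\rho T-1,0]$ both profiles are exponentially close to $(1,0)$. The modified data are thus within $C_0\mathcal E+C_Te^{-\omega_1\ell}$ of $\mathbf W^+_{\ell_+}$, where $C_0$ and $\omega_1>0$ do not depend on $T$. We apply Eq.~(\ref{stab}) to them, and argue in the same way for $x\le0$. For a sufficiently large fixed $T$, the values at successive times $nT$ satisfy
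\begin{gather*}
\mathcal E_{n+1}\le\tfrac12\mathcal E_n+C'e^{-\omega_1\ell_n},\\
|\ell_{\pm,n+1}-\ell_{\pm,n}-cT|\le C'(\mathcal E_n+e^{-\omega_1\ell_n}).
\end{gather*}
By induction $\ell_n\ge\ell_0+ncT/2$, and $\mathcal E_n$ stays small and decays geometrically. The corrections to the positions are summable, and Eq.~(\ref{two}) follows.

\emph{The range of existence.} Let $a\le1/6$. We have shown that $\av g>0$ whenever $K\le5/3$, so that $d\tau/d\beta>0$ there by Eq.~(\ref{speed}). If the curve of fronts ever reached $K=5/3$, it could not return below that level. But by Eq.~(\ref{lim}) its limit is
\[
\frac{\tau_*}{\tau_0}\le\frac{124}{75}<\frac53 .
\]
So $K<5/3$ along the entire curve, and $\tau$ increases strictly from $0$ to $\tau_*$. For general $a<1/2$, the same equations show that $\tau$ increases to $\tau_*$ for large $\beta$. Together with Eqs.~(\ref{tc}), (\ref{b1}) and (\ref{fall}), this proves the following.

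\medskip\noindent\textbf{Theorem.} \emph{Consider Eq.~(\ref{sys}) with $f=u(1-u)(u-a)$ and $\tau>0$.}

(\emph{i}) \emph{If $0<a\le1/6$, a front exists if and only if $\tau<\tau_*$. It is unique up to translation and stable in the sense of Eq.~(\ref{stab}). The product $\sqrt\tau\,c$ increases strictly from $0$ to $1$, and $\tau<c^{-2}<\tau+\tau_0/2$ for $\tau\ge\tau_0$.}

(\emph{ii}) \emph{For every $0<a<1/2$ there is $\tau_1<\tau_*$ such that a branch of stable fronts exists for $\tau_1<\tau<\tau_*$. Its speed decreases strictly to $\tau_*^{-1/2}$.}

(\emph{iii}) \emph{For each front in (i) and (ii), a nonempty open set of finite perturbations of $u=0$ converges to a diverging pair of these fronts, as in Eq.~(\ref{two}).}

\section{Conclusion}

Negative damping inside a reaction-Cattaneo front need not destabilize it. The pointwise condition~(\ref{crit}) takes the place of positive damping, and for $a\le1/6$ it holds up to the relaxation time at which the smooth front ceases to exist. For the source $f=-u^3+3u^2-u$ of Ref.~\onlinecite{GR}, in its original units, the consequences are as follows.

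(\emph{i}) There is exactly one smooth monotone invasion front for each $\tau<4/5$, and none for $\tau\ge4/5$. The gap $0.226<\tau<0.502$, and the smooth profiles found for $\tau\ge4/5$, are artifacts of the trial solution.

(\emph{ii}) This front is nonlinearly stable, including in the range $1/2<\tau<4/5$ where the damping changes sign. Suitable finite perturbations of the stable state $u=0$ grow into two such fronts.

(\emph{iii}) The speed is not monotone in $\tau$. By Eq.~(\ref{slope}) it starts as $c\approx1.311\sqrt D\,(1+0.170\,\tau)$. For $1/2\le\tau<4/5$ it lies between $\sqrt{D/(\tau+1/4)}$ and $\sqrt{D/\tau}$, and near the threshold it decreases to $\sqrt{5D}/2\approx1.118\sqrt D$. The ratio of the wave speed to the signal speed $\sqrt{D/\tau}$ does increase throughout.

Several questions are not settled here. For $1/6<a<1/2$ we have not proved stability on the whole interval between $\tau_0$ and $\tau_*$. We have not shown that the speed has only one maximum, nor described all perturbations that grow into fronts. The derivation of condition~(\ref{crit}) does not use the cubic form of $f$, so it can also be tested on other bistable sources.

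\end{document}
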